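\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Bounded geometry and the spectrum of radial trees]{Bounded geometry and absolutely continuous spectrum for radial trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

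\begin{abstract}
We show that the Laplacian on a radial metric tree has purely singular spectrum unless the tree has bounded geometry. Conversely, every radial tree of bounded geometry acquires an interval of purely absolutely continuous spectrum after a uniformly small relative change of its edge lengths. In fact, by such a change one can prescribe the spectral measure on an interval exactly.
\end{abstract}


\maketitle

\sloppy

\section{Introduction and main results}

The subject of this paper is the question of which radial metric trees can carry absolutely continuous spectrum. Breuer and Frank \cite{BF} found one geometric obstruction: if the edge lengths are bounded from below but not from above, then the spectrum is purely singular. Our aim is to determine \emph{all} obstructions which survive a small distortion of the edge lengths.

Let $\Gamma$ be a radial metric tree with root $O$. One edge leaves the root, and each vertex of generation $n\geq1$ lies at distance $t_n$ from $O$ and has $b_n\geq 2$ forward neighbors. We put $t_0=0$ and denote the edge lengths by $\ell_n=t_{n+1}-t_n>0$. We assume throughout that $t_n\to\infty$; for trees of finite height the Dirichlet Laplacian has discrete spectrum \cite[Thm.~4.1]{So}. By $-\Delta_\Gamma$ we mean the operator in $L^2(\Gamma)$ given by the form $\int_\Gamma|u'|^2\,dx$ on the continuous $H^1$ functions vanishing at $O$.

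We say that $\Gamma$ has \emph{bounded geometry} if
\begin{enumerate}
\item $\sup_n \ell_n<\infty$,
\item $\sup_n b_n<\infty$,
\item $\inf_n\,(t_{n+p}-t_n)>0$ for some $p\in\N$.
\end{enumerate}
Condition (3) permits arbitrarily short edges, but not arbitrarily many of them in a row.

\begin{theorem}\label{singular}
If $\Gamma$ does not have bounded geometry, then the spectrum of $-\Delta_\Gamma$ is purely singular.
\end{theorem}

Theorem 2 of \cite{BF} is the case where (1) fails and (3) holds with $p=1$. Our principal result is a converse to Theorem \ref{singular}. For radial trees $\Gamma$ and $\Gamma'$ with the same branching numbers let
$$
\dist(\Gamma,\Gamma')=\sup_{n\geq0}\,\left|\log(\ell_n'/\ell_n)\right| ,
$$
and let $\dist(\Gamma,\Gamma')=\infty$ if the branching numbers differ.

\begin{theorem}\label{converse}
Let $\Gamma$ have bounded geometry and let $\epsilon>0$. Then there are $\delta,E_*>0$ such that for every $E\geq E_*$ there is a radial tree $\Gamma'$ with $\dist(\Gamma,\Gamma')\leq\epsilon$ for which the spectrum of $-\Delta_{\Gamma'}$ contains the interval
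$$
I_E=\big(E-\delta\sqrt E,\,E+\delta\sqrt E\big)
$$
and is purely absolutely continuous there.
\end{theorem}

Trees at finite distance from each other either both have bounded geometry or both lack it. Hence we obtain

\begin{corollary}\label{equivalence}
For a radial tree $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ does not have bounded geometry.
\item[(ii)] Every $\Gamma'$ with $\dist(\Gamma,\Gamma')<\infty$ has purely singular spectrum.
\item[(iii)] For some $\epsilon>0$, every $\Gamma'$ with $\dist(\Gamma,\Gamma')\leq\epsilon$ has purely singular spectrum.
\end{enumerate}
Thus the closure of the set of radial trees with nonempty absolutely continuous spectrum is exactly the set of radial trees of bounded geometry.
\end{corollary}

The results obtained since \cite{BF} point in the opposite direction to Theorem~\ref{converse}. Exner, Seifert and Stollmann \cite{ESS} proved that if $\ell_n$ and $b_n$ take finitely many values, then absolutely continuous spectrum forces $(\ell_n,b_n)$ to be eventually periodic. Damanik, Fillman and Sukhtaiev \cite{DFS} proved Anderson localization for random radial trees. The theorems of \cite{BF,ESS} have been extended to other vertex conditions \cite{EL,RS} and to antitrees \cite{KN}. The examples of radial trees with absolutely continuous spectrum that we know of in the literature all derive from periodic trees; see \cite{So,SST}.

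Theorem \ref{converse} shows that neither the periodicity of the branching numbers nor localization is stable. For instance, \emph{every} bounded sequence of integers $b_n\geq2$, whether Sturmian, random or otherwise, is the branching sequence of a tree with edge lengths in $[1-\epsilon,1+\epsilon]$ and an interval of purely absolutely continuous spectrum. On the other hand, by Theorem~\ref{singular} the hypothesis on $b_n$ in the theorem of \cite{ESS} can be dropped.

Absolutely continuous spectrum plays no special role in our construction. Let $\sigma_\Gamma$ be the Weyl--Titchmarsh spectral measure of $-\Delta_\Gamma$ at the root (see Section \ref{sec:reduction}). It is a spectral measure for the restriction of $-\Delta_\Gamma$ to radial functions. We shall deduce Theorem \ref{converse} from

\begin{theorem}\label{universal}
Let $\Gamma$ have bounded geometry and let $\epsilon>0$. Then there are $\delta,E_*>0$ with the following property. For every $E\geq E_*$ and every positive Borel measure $\nu$ on $I_E$ of total mass at most $\delta E$, there is a radial tree $\Gamma'$ with
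$$
\dist(\Gamma,\Gamma')\leq\epsilon\qquad\text{and}\qquad \sigma_{\Gamma'}|_{I_E}=\nu\,.
$$
\end{theorem}

In particular, every finite measure on a bounded interval is realized, once it is translated sufficiently far to the right.

\begin{remark*}
The tree $\Gamma'$ depends on $E$, and we make no claim about its spectrum outside $I_E$. Nor do our results decide the spectral type of an individual tree of bounded geometry.
\end{remark*}

Theorem \ref{singular} and the argument of Simon and Stolz \cite{SS} also give a sharp form of \cite[Thm.~3]{BF}, where it is assumed that $b_n$ is bounded and $\limsup n^{-2n}\ell_n>0$.

\begin{theorem}\label{sc}
If $\sum_n \ell_n/(b_1\cdots b_n)=\infty$, then $-\Delta_\Gamma$ has purely singular continuous spectrum equal to $[0,\infty)$. If the sum is finite and $\inf_n\ell_n>0$, then there are trees arbitrarily close to $\Gamma$ whose Laplacian has an eigenvalue.
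\end{theorem}

Let us comment on the proofs. The arguments of \cite{BF,ESS} rest on Remling's theorem on right limits \cite{Re}, which is also available for canonical systems \cite{Ac}. We prove Theorem \ref{singular} directly, by adapting other known techniques. For conditions (2) and (3) we use an integral bound on transfer matrices of the kind introduced by Last and Simon \cite{LS}. For condition (1) we follow the proofs of Rakhmanov's theorem by M\'at\'e, Nevai and Totik \cite{MNT} and Khrushchev \cite{Kh}, together with Carmona's formula \cite{Ca}. The feature of trees which makes a priori assumptions unnecessary is that all vertices reflect with the same sign.

The main new ingredient is the proof of Theorem \ref{universal}. At high energy, small changes of the lengths give full control over the phases along the edges which are not too short. We use this to open a spectral gap and then insert $N$ movable defects, each of which carries one eigenvalue in the gap. The defects interact through an energy dependent tridiagonal matrix. A degree argument, with constants independent of $N$, shows that the $N$ eigenvalues and the $N$ norming constants can be prescribed, and we let $N\to\infty$.

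That a chain of defects in a Bragg mirror behaves approximately like a Jacobi matrix is well known in optics \cite{YXLS}. Weakly coupled resonators have been used to prescribe finitely many eigenvalues by Colin de Verdi\`ere \cite{CdV}, and to prescribe the essential and discrete spectrum of point interactions by Behrndt and Khrabustovskyi \cite{BK}. Arbitrary spectral behavior inside a gap is known to occur among all self-adjoint extensions of suitable symmetric operators \cite{ABMN}. In our problem the vertex conditions are fixed and only the lengths may vary.

In Section \ref{sec:reduction} we pass to operators on a half-line. Section \ref{sec:m} collects the facts about m-functions that we need, including the degree argument, and Section \ref{sec:proofs} contains the remaining proofs.

\section{Reduction to one dimension}\label{sec:reduction}

For $n\geq0$ let $A_n$ be the self-adjoint operator in $L^2(t_n,\infty)$ which acts as $-f''$ between the points $t_j$, with $f(t_n)=0$ and
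\begin{equation}\label{jump}
f(t_j+)=\sqrt{b_j}\,f(t_j-)\,,\qquad f'(t_j+)=\frac1{\sqrt{b_j}}\,f'(t_j-)\,,\qquad j>n\,.
\end{equation}
Its quadratic form is $\int|f'|^2\,dx$. The following decomposition goes back to \cite{Car,NS}.

\begin{proposition}[{\cite[Thm.~3.5]{So}}]\label{decomposition}
The operator $-\Delta_\Gamma$ is unitarily equivalent to the orthogonal sum of $A_0$, which corresponds to the radial functions, and of $b_1\cdots b_{n-1}(b_n-1)$ copies of $A_n$ for each $n\geq1$.
\end{proposition}

Put $g(x)=\prod_{0<t_n\leq x}b_n$. The substitution $f=\sqrt g\,u$ turns $A_0$ into the Sturm--Liouville operator $-g^{-1}(gu')'$ in $L^2(g\,dx)$. It is limit point at infinity, since $1\notin L^2(g\,dx)$, and the usual Weyl theory applies \cite[Ch.~9]{Te}. For $z\notin[0,\infty)$ let $\psi$ be the $L^2$ solution of $-\psi''=z\psi$ and \eqref{jump} with $\psi(0)=1$, and let $m_+(z)=\psi'(0)$.

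A \emph{Herglotz function} is an analytic map of the upper half-plane $\C^+$ into itself, and by its \emph{measure} we mean the measure in its integral representation. The function $m_+$ is Herglotz, and $\sigma_\Gamma$ is its measure. It is more convenient to work with
$$
m(k)=\frac{m_+(k^2)}{k}\,,\qquad k\in\C^+\,.
$$
This is again a Herglotz function (see Section \ref{sec:transfer}), and we denote its measure by $\rho_\Gamma$. By Stieltjes inversion,
\begin{equation}\label{measures}
\sigma_\Gamma(S)=\int_{\{k>0:\ k^2\in S\}}2k^2\,d\rho_\Gamma(k)\qquad\text{for Borel sets }S\subset(0,\infty)\,.
\end{equation}
The one-dimensional versions of our results read as follows.

\begin{theorem}\label{singular1d}
If $\rho_\Gamma$ has a nonzero absolutely continuous part, then $\Gamma$ has bounded geometry.
\end{theorem}

\begin{theorem}\label{universal1d}
Let $\Gamma$ have bounded geometry and let $\epsilon>0$. Then there are $\delta\in(0,1/2)$ and $k_*>0$ with the following property. For every $k_0\geq k_*$ and every positive Borel measure $\nu$ on $(k_0-\delta,k_0+\delta)$ of total mass at most $\delta$, there is a $\Gamma'$ with $\dist(\Gamma,\Gamma')\leq\epsilon$ and $\rho_{\Gamma'}=\nu$ on this interval.
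\end{theorem}

\begin{proof}[Proof of Theorems \ref{singular}, \ref{converse} and \ref{universal}, given Theorems \ref{singular1d} and \ref{universal1d}]
The Weyl function of $A_n$ is the image of $m_+(z)$ under a M\"obius transformation whose matrix is entire in $z$ and lies in $SL(2,\R)$ for real $z$. If $\Gamma$ does not have bounded geometry, then $\sigma_\Gamma$ is singular by Theorem \ref{singular1d} and \eqref{measures}. So $m_+$ has real boundary values almost everywhere, and the same is true of the Weyl function of each $A_n$. By Proposition \ref{decomposition} this proves Theorem \ref{singular}.

Next, let $E=k_0^2\geq E_*:=\max\{k_*^2,4\}$. If $k>0$ and $k^2\in I_E$, then $|k-k_0|<\delta$ and $2k^2\geq E$. Hence Theorem \ref{universal} follows from Theorem \ref{universal1d} and \eqref{measures}.

Finally, apply Theorem \ref{universal} to Lebesgue measure on $I_E$. The function $m_+$ of $\Gamma'$ then extends continuously from $\C^+$ to $I_E$, with imaginary part $\pi$. Therefore the Weyl function of each $A_n$ extends continuously to $I_E$ with positive imaginary part. This proves Theorem~\ref{converse}.
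\end{proof}

\section{Transfer matrices and the m-function}\label{sec:m}

\subsection{Transfer matrices and Weyl disks}\label{sec:transfer}

We write the eigenvalue equation in terms of $Y=(f,f'/k)^T$. Thus a \emph{solution} at $k\in\C$ is a right-continuous $\C^2$-valued function with $Y_1'=kY_2$ and $Y_2'=-kY_1$ on the edges and $Y(t_n)=D_nY(t_n-)$ at the vertices. Along an edge one has $Y(x+\ell)=R(k\ell)Y(x)$. Here
$$
D_n=\begin{pmatrix}\sqrt{b_n}&0\\0&1/\sqrt{b_n}\end{pmatrix},\qquad
R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
$$
The transfer matrix, defined by $Y(x)=T(x,y;k)Y(y)$, is entire in $k$. It has determinant one, so its inverse has the same norm. Since $\|R(\theta)\|=e^{|\im\theta|}$,
\begin{equation}\label{Tbound}
\|T(x,y;k)\|\leq e^{(x-y)|\im k|}\sqrt{g(x)/g(y)}\,,\qquad y\leq x\,,
\end{equation}
with equality at $k=0$.

The form $[Y]=\im(\overline{Y_1}Y_2)$ on $\C^2$ is invariant under $SL(2,\R)$. Differentiating it along a solution we find
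\begin{equation}\label{green}
[Y(y)]-[Y(x)]=\im k\int_y^x|Y|^2\,.
\end{equation}
Let $\Theta$ and $\Phi$ be the solutions with $\Theta(0)=(1,0)^T$ and $\Phi(0)=(0,1)^T$. For $k\in\C^+$ the solution
$$
\Psi=\Theta+m(k)\Phi=(\psi,\psi'/k)^T
$$
is square integrable, because $\psi$ agrees near infinity with a function in the form domain of $A_0$. Hence $[\Psi(x)]=\im k\int_x^\infty|\Psi|^2>0$. For $x=0$ this says that $m$ is Herglotz.

For $x>0$ and $k\in\C^+$ the \emph{Weyl disk} is
$$
\mathcal D(x,k)=\{\zeta\in\C:\ [\Theta(x)+\zeta\Phi(x)]\geq0\}\,.
$$
By \eqref{green} it is a closed disk in $\C^+$ of radius $(2\im k\int_0^x|\Phi|^2)^{-1}$. Its center and radius depend continuously on $T(x,0;k)$. Since $\Phi\notin L^2$, the disks decrease to $\{m(k)\}$ as $x\to\infty$.

We shall also use the standard fact that if Herglotz functions converge pointwise in $\C^+$ to a Herglotz function, then their measures $\rho_j$ converge vaguely to its measure $\rho$. In that case
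\begin{equation}\label{usc}
\limsup_{j\to\infty}\int f\,d\rho_j\leq\int f\,d\rho
\end{equation}
for every bounded, upper semicontinuous $f\geq0$ of compact support.

\subsection{Reflection coefficients}

Let $U$ be one of the solutions $\Phi,\Theta$. For $k\in\C^+$ define
$$
F(x,k)=\frac{\Psi_2-i\Psi_1}{\Psi_2+i\Psi_1}\,,\qquad
B(x,k)=\frac{U_2+iU_1}{U_2-iU_1}\,,\qquad
H(x,k)=i\,\frac{1+BF}{1-BF}\,,
$$
with all solutions evaluated at $x$. We allow $x$ to be a left limit $t_n-$. From
\begin{equation}\label{cayley}
|Y_2+iY_1|^2-|Y_2-iY_1|^2=4[Y]
\end{equation}
and \eqref{green} we get $|F|<1$ and $|B|\leq1$. So $H(x,\cdot)$ is a Herglotz function.

\begin{lemma}\label{reflection}
\begin{enumerate}
\item[(a)] One has $|B(t_{n+1}-,k)|\leq e^{-2\ell_n\im k}$.
\item[(b)] The numbers $F(x,i)$ and $B(x,i)$ are real, and
$$
F(x,i)\geq0\,,\qquad F(t_n-,i)\geq\tfrac13\,,\qquad B(x,i)\leq e^{-2x}\,.
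$$
\item[(c)] If $k$ is real and $m=m(k+i0)$ exists and lies in $\C^+$, then the boundary values at $k$ satisfy $|B|=1$ and
$$
\im H=\frac{1-|BF|^2}{|1-BF|^2}=
\begin{cases}\im m\ |\Phi(x)|^2&\text{if }U=\Phi\,,\\ |m|^{-2}\im m\ |\Theta(x)|^2&\text{if }U=\Theta\,.\end{cases}
$$
\end{enumerate}
\end{lemma}

\begin{proof}
On an edge $(Y_2\pm iY_1)'=\pm ik(Y_2\pm iY_1)$. Hence, if $x$ and $x+\ell$ lie on the same edge,
$$
F(x)=e^{2ik\ell}F(x+\ell)\,,\qquad B(x+\ell)=e^{2ik\ell}B(x)\,,
$$
which gives (a). At a vertex, with $\gamma_n=(b_n-1)/(b_n+1)\geq1/3$,
$$
F(t_n-)=\frac{F(t_n)+\gamma_n}{1+\gamma_nF(t_n)}\,,\qquad
B(t_n)=\frac{B(t_n-)-\gamma_n}{1-\gamma_nB(t_n-)}\,.
$$
Let $k=i$. Then each of $\Psi,\Phi,\Theta$ has one real and one imaginary component, so $F$ and $B$ are real. Moreover $F(t_n-)\geq F(t_n)$ and $B(t_n)\leq B(t_n-)$. It follows that $F(x)\geq-e^{-2(x'-x)}$ for all $x'>x$, whence $F(x)\geq0$ and $F(t_n-)\geq\gamma_n$. In the same way $B(x)\leq e^{-2x}$. This proves (b).

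For real $k$ the solution $U$ is real and $[\Psi(x)]=\im m$. Now (c) follows from \eqref{cayley} and
$$
1-BF=\frac{2i\,(\Psi_1U_2-\Psi_2U_1)}{(U_2-iU_1)(\Psi_2+i\Psi_1)}\,,
$$
since the Wronskian $\Psi_1U_2-\Psi_2U_1$ equals $1$ for $U=\Phi$ and $-m$ for $U=\Theta$.
\end{proof}

\subsection{Prescribing poles and residues}

A finite Jacobi matrix can be chosen so as to have any given eigenvalues and norming constants. In this subsection we extend this fact to tridiagonal matrices which depend nonlinearly on the spectral parameter.

Let $N\in\N$, $0<c\leq1/2$ and $\Omega=\{z\in\C:|z|<c\}$. Our parameters are
$$
\bp=(\alpha_0,\dots,\alpha_{N-1},\beta_1,\dots,\beta_N)\in\mathcal P_N:=(0,1]^N\times[-1,1]^N\,.
$$
Given functions $a_0,\dots,a_{N-1}$ and $d_1,\dots,d_N$ on $\mathcal P_N\times\Omega$, let $M$ be the symmetric tridiagonal $N\times N$ matrix with diagonal entries $d_1,\dots,d_N$ and off-diagonal entries $a_1,\dots,a_{N-1}$. We usually suppress $\bp$ in the notation, and scalar products are antilinear in the first argument.

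\begin{definition}\label{admissible}
The family $(a_j,d_j)$ is \emph{$c$-admissible} if its members are continuous on $\mathcal P_N\times\Omega$, analytic in $z$, real for real $z$ and bounded in modulus by $1/c$, and if the following hold.
\begin{enumerate}
\item[(a)] $\im\langle\xi,M(z)\xi\rangle\geq c\,|\xi|^2\im z$ for $\im z>0$ and $\xi\in\C^N$.
\item[(b)] $a_j(z)>0$ for real $z$, and $a_j\to0$ as $\alpha_j\to0$, uniformly in the other variables.
\item[(c)] $a_j(0)\geq c$ if $\alpha_j=1$, and $\pm d_j(0)\geq c$ if $\beta_j=\pm1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{inverse}
There is a $\delta\in(0,c)$, depending only on $c$ and not on $N$, with the following property. Let $(a_j,d_j)$ be $c$-admissible, let $-\delta<z_1<\dots<z_N<\delta$, and let $w_1,\dots,w_N>0$ satisfy $\sum_l w_l\leq\delta$. Then there is a $\bp\in\mathcal P_N$ for which
\begin{equation}\label{poles}
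a_0(z)^2\big(M(z)^{-1}\big)_{11}-\sum_{l=1}^N\frac{w_l}{z-z_l}\quad\text{is analytic in }\Omega\,.
\end{equation}
\end{proposition}

\begin{proof}
The model family $a_j=\alpha_j$, $d_j=\beta_j+z$ is $c$-admissible, and so is any convex combination of $c$-admissible families. We join the model family ($t=0$) linearly to the given one ($t=1$), and from now on $a_j,d_j,M$ refer to the family with parameter $t\in[0,1]$. Constants $C$ depend only on $c$.

\emph{Step 1. The equations.} Since $M$ is tridiagonal, $\|M\|\leq3/c$. By Cauchy's estimates, $\|M'\|$, $\|M''\|$ and $|a_0'|$ are at most $C$ for $|z|\leq c/2$. By (a), $M(z)$ is invertible for nonreal $z$, and $M'(x)\geq c$ for real $x$. By (b), the eigenvalues $\mu_1(x)>\dots>\mu_N(x)$ of $M(x)$ are simple. They are strictly increasing in $x$. Let $u_l$ be a real unit eigenvector of $M(z_l)$ for the eigenvalue $\mu_l(z_l)$ and put
$$
v_l=\frac{u_l(1)^2}{\langle u_l,M'(z_l)u_l\rangle}\,,\qquad
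\mathcal F_t(\bp)=\Big(\mu_l(z_l),\ a_0(z_l)^2v_l-w_l\Big)_{l=1}^N\in\R^{2N}\,.
$$
The map $\mathcal F$ is continuous on $[0,1]\times\mathcal P_N$. If $\mathcal F_t(\bp)=0$, then $M$ is singular exactly at $z_1,\dots,z_N$. By first order perturbation theory, $(M^{-1})_{11}$ has a simple pole with residue $v_l$ at $z_l$, and so \eqref{poles} holds. It therefore suffices to find a zero of $\mathcal F_1$.

\emph{Step 2. There are no zeros with $\alpha_j=1$ or $\beta_j=\pm1$.} Let $\mathcal F_t(\bp)=0$. Since $\mu_l(z_l)=0$ for \emph{every} $l$,
$$
\|M(0)\|=\max_l|\mu_l(0)|\leq C\delta\,.
$$
For small $\delta$, this and (c) exclude $\beta_j=\pm1$, and also $\alpha_j=1$ for $j\geq1$. To treat $\alpha_0$, note that on the circle $|z|=\sqrt\delta$ we have $M(z)=z\,(M'(0)+O(\sqrt\delta))$ in norm. As $c\leq M'(0)\leq C$, it follows for small $\delta$ that
$$
\sum_lv_l=\frac1{2\pi i}\oint_{|z|=\sqrt\delta}\big(M(z)^{-1}\big)_{11}\,dz=\big(M'(0)^{-1}\big)_{11}+O(\sqrt\delta)\geq\frac1{2C}\,.
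$$
If $\alpha_0=1$, then $a_0(z_l)\geq c-C\delta\geq c/2$, and so $\sum_lw_l\geq c^2/(8C)$. This is impossible for small $\delta$. We now fix $\delta$; all the conditions imposed on it involve only $c$.

\emph{Step 3. On the zero set the $\alpha_j$ are bounded away from $0$.} Otherwise there are an index $j$ and a sequence of zeros $(t,\bp)$ along which $\alpha_j\to0$. By Montel's theorem we may assume that all members of the family converge locally uniformly in $\Omega$. The limiting matrix satisfies (a) and $\mu_l(z_l)=0$, with eigenvalues counted according to multiplicity. It is therefore invertible off $\{z_1,\dots,z_N\}$. Integrating \eqref{poles} over small circles and passing to the limit, we see that the limiting function $a_0^2(M^{-1})_{11}$ has a pole at each of these $N$ points.

On the other hand, $a_j\equiv0$ in the limit, by (b). If $j=0$, the function vanishes. If $j\geq1$, it is unchanged when $M$ is replaced by its upper left $j\times j$ block. This block satisfies (a), so it is singular at no more than $j<N$ points. In both cases we have a contradiction.

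\emph{Step 4. The degree.} By Steps 2 and 3 there is a compact box in $\mathcal P_N$ whose interior contains all zeros of all $\mathcal F_t$. Hence $\mathcal F_0$ and $\mathcal F_1$ have the same Brouwer degree at $0$ on this box.

For $t=0$ we have $M(z)=J+z$, where $J$ is the Jacobi matrix with entries $\beta_1,\dots,\beta_N$ and $\alpha_1,\dots,\alpha_{N-1}$. Up to a translation, $\mathcal F_0$ is the map
$$
\bp\mapsto\big(\mu_l(J),\ \alpha_0^2\,u_l(1)^2\big)_{l=1}^N\,.
$$
By the classical inverse theorem for finite Jacobi matrices, this map is a diffeomorphism of $(0,\infty)^N\times\R^N$ onto $\{\mu_1>\dots>\mu_N\}\times(0,\infty)^N$; its inverse is given by Gram--Schmidt orthogonalization of the monomials. The preimage of $(-z_l,w_l)_{l=1}^N$ satisfies $\|J\|<\delta$ and $\alpha_0^2=\sum_lw_l\leq\delta$, so it lies in $\mathcal P_N$. Thus $\mathcal F_0$ has exactly one zero, and this zero is nondegenerate. The degree is $\pm1$, and $\mathcal F_1$ has a zero.
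\end{proof}

\section{Proof of Theorems \ref{singular1d}, \ref{universal1d} and \ref{sc}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{singular1d}}

By the hypothesis and Lusin's theorem, there is a compact set $K\subset\R$ of Lebesgue measure $|K|>0$ on which $m(k+i0)$ exists and defines a continuous function with values in $\C^+$. The singular part of $\rho_\Gamma$ does not charge $K$, so $d\rho_\Gamma=\pi^{-1}\im m\,dk$ on $K$.

\emph{Conditions} (2) \emph{and} (3). It suffices to show that $g(x+1)/g(x)$ is bounded. By the Herglotz representation and Lemma \ref{reflection}(b), for both choices of $U$,
$$
\frac1\pi\int_\R\frac{\im H(x,k+i0)}{1+k^2}\,dk\leq\im H(x,i)\leq\frac{1+e^{-2x}}{1-e^{-2x}}\,.
$$
Since $\Theta(x)$ and $\Phi(x)$ are the columns of $T(x,0;k)$, Lemma \ref{reflection}(c) shows that $\int_K\|T(x,0;k)\|^2\,dk$ is bounded for $x\geq1$. By the Schwarz inequality,
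\begin{equation}\label{lastsimon}
\sup_{x\geq1}\int_K\|T(x+1,x;k)\|\,dk<\infty\,.
\end{equation}
Suppose that $g(x_j+1)/g(x_j)\to\infty$, which forces $x_j\to\infty$. By \eqref{Tbound}, the entire functions
$$
\sqrt{g(x_j)/g(x_j+1)}\ T(x_j+1,x_j;k)
$$
are locally uniformly bounded and have norm one at $k=0$. So a subsequence converges to an entire function which is not identically zero. By \eqref{lastsimon} it vanishes almost everywhere on $K$, which is impossible.

\emph{Condition} (1). Suppose that $\ell_{n_j}\to\infty$. Take $U=\Phi$ and $x_j=t_{n_j+1}-$, and write $F_j,B_j,H_j$ for the values of $F,B,H$ at $x_j$. On $K$ put
$$
h_j=\im H_j=\im m\ |\Phi(x_j)|^2\,.
$$
By Lemma \ref{reflection}(a), $G_j:=B_jF_j\to0$ pointwise in $\C^+$. Hence $H_j\to i$, and \eqref{usc} gives
\begin{equation}\label{upper}
\limsup_{j\to\infty}\int_Kh_j\,dk\leq|K|\,.
\end{equation}
Next, let
$$
m_j(k)=-\frac{\Theta_2(x_j)-i\Theta_1(x_j)}{\Phi_2(x_j)-i\Phi_1(x_j)}\,.
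$$
The solution $Y=\Theta+m_j\Phi$ satisfies $Y_2=iY_1$ at $x_j$, so $m_j(k)\in\mathcal D(x_j,k)$. Thus $m_j$ is Herglotz and $m_j\to m$. On the real line $m_j$ is continuous and $\im m_j=|\Phi(x_j)|^{-2}$. Applying \eqref{usc} to the function which equals $1/\im m$ on $K$ and vanishes elsewhere, we get
\begin{equation}\label{lower}
\limsup_{j\to\infty}\int_Kh_j^{-1}\,dk\leq|K|\,.
\end{equation}
By \eqref{upper} and \eqref{lower}, $\int_K(h_j^{1/2}-h_j^{-1/2})^2\,dk\to0$, so $h_j\to1$ in measure on $K$. By Lemma \ref{reflection}(c),
$$
2\big(|G_j|^2-\re G_j\big)=|1-G_j|^2(1-h_j)\qquad\text{on }K\,.
$$
The left side is bounded, and hence its integral over $K$ tends to zero. Also $\int_KG_j\,dk\to0$, because the $G_j$ are bounded by one and their Poisson integrals tend to zero, so that $G_j\to0$ weak-$*$ in $L^\infty(\R)$. Therefore $\int_K|F_j|^2\,dk=\int_K|G_j|^2\,dk\to0$. Since $F_j$ is analytic and bounded by one,
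$$
\log|F_j(i)|\leq\frac1\pi\int_K\frac{\log|F_j(k)|}{1+k^2}\,dk\to-\infty\,.
$$
This contradicts the bound $F_j(i)\geq1/3$ of Lemma \ref{reflection}(b). \qed

\subsection{A family of trees with movable defects}

We turn to Theorem~\ref{universal1d}. Fix a tree $\Gamma$ of bounded geometry and $\epsilon>0$. In this subsection and the next, all constants depend only on $\Gamma$ and $\epsilon$. In particular, they are independent of $k_0$, $N$ and $\bp$.

Choose $p\in\N$ and $\ell_*\in(0,\ell_0]$ such that $t_{n+p}-t_n\geq p\ell_*$ for all $n$. Call the edge $(t_n,t_{n+1})$ \emph{long} if $\ell_n\geq\ell_*$ and \emph{short} otherwise. Let $0=n_0<n_1<\dots$ be the indices of the long edges; then $n_{r+1}-n_r\leq p$. The $r$th \emph{cell} is $(t_{n_r},t_{n_{r+1}}]$. It consists of a long edge followed by a \emph{cluster} of at least one and at most $p$ vertices joined by short edges. We first make sure that no cluster is transparent.

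\begin{lemma}\label{cluster}
There is a $\lambda_->1$ such that, for every $k_0>0$, the lengths of the short edges can be multiplied by factors in $[1,e^\epsilon]$ in such a way that the transfer matrix at $k_0$ across each cluster has norm at least $\lambda_-$.
\end{lemma}

\begin{proof}
The matrix in question has the form
$$
S(\vartheta)=D_{n+q}R(\vartheta_{q-1})D_{n+q-1}\cdots R(\vartheta_1)D_{n+1}\,,\qquad 1\leq q\leq p\,,
$$
where the $\vartheta_l$ are the short lengths multiplied by $k_0$. Only finitely many functions $S$ occur. So it suffices to show for each of them that
$$
\inf_{\vartheta\in(0,\infty)^{q-1}}\ \max\big\{\|S(\vartheta')\|:\ \vartheta_l\leq\vartheta_l'\leq e^\epsilon\vartheta_l\text{ for all }l\big\}>1\,.
$$
If not, take a minimizing sequence along which each $\vartheta_l$ has a limit $\vartheta_l^*\in[0,\infty]$. By continuity and periodicity, $\|S\|=1$ on $J_1\times\dots\times J_{q-1}$, where $J_l=[\vartheta_l^*,e^\epsilon\vartheta_l^*]$ if $\vartheta_l^*<\infty$ and $J_l=\R$ otherwise. Each $J_l$ is either $\{0\}$ or a nondegenerate interval. For $S\in SL(2,\R)$ the condition $\|S\|=1$ means $S^TS=1$, which is an analytic identity in $\vartheta$. Hence $\|S(0)\|=1$. But $S(0)=D_{n+q}\cdots D_{n+1}$ has norm at least $\sqrt2$.
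\end{proof}

Given $k_0$, we fix the short edges as in the lemma. By the singular value decomposition, the transfer matrix at $k_0$ across the $r$th cluster equals
$$
R(\omega_{r+1})\Lambda_rR(\omega_r')\,,\qquad\Lambda_r=\diag(\lambda_r,\lambda_r^{-1})\,,
$$
with real $\omega_{r+1},\omega_r'$ and $\lambda_-\leq\lambda_r\leq\lambda_+:=(\sup_nb_n)^{p/2}$. Put $\omega_0=0$, and choose $\tilde\ell_r\in[\ell_{n_r},\ell_{n_r}+2\pi/k_0)$ with $\omega_r'+k_0\tilde\ell_r+\omega_r\in2\pi\mathbb Z$.

For a sequence $\theta=(\theta_r)_{r\geq0}$ in $[-\pi,\pi]$, let $\Gamma_\theta$ be the tree with these short edges whose $r$th long edge has length $\tilde\ell_r+\theta_r/k_0$. The long edges have changed by at most $3\pi/k_0$. So there is a $k_*$ such that
$$
\dist(\Gamma,\Gamma_\theta)\leq\epsilon\qquad\text{for all }k_0\geq k_*\text{ and all }\theta\,.
$$
From now on $k_0\geq k_*$, and solutions and transfer matrices are those of $\Gamma_\theta$. We denote the cells of $\Gamma_\theta$ by $(\tau_r,\tau_{r+1}]$; their lengths are bounded above and below by positive constants. By construction,
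\begin{equation}\label{cell}
C_r(k):=R(-\omega_{r+1})\,T(\tau_{r+1},\tau_r;k)\,R(\omega_r)\quad\text{satisfies}\quad C_r(k_0)=\Lambda_rR(\theta_r)\,.
\end{equation}
By \eqref{Tbound} and Cauchy's estimate, for $x,y\in[\tau_r,\tau_{r+2}]$ and complex $k$ with $|k-k_0|\leq1$,
\begin{equation}\label{local}
\|T(x,y;k)\|\leq C\,,\qquad\|T(x,y;k)-T(x,y;k_0)\|\leq C|k-k_0|\,.
\end{equation}

A stretch of cells with $\theta_r=0$ acts as a mirror for $k$ near $k_0$. We now introduce defects which can slide continuously from one cell to the next. For $\lambda>0$ and $\phi\in[0,\pi)$, let $\chi(\lambda,\phi)\in[0,\pi)$ be the polar angle of the vector $(\lambda\cos\phi,\lambda^{-1}\sin\phi)$. Let $y=r+s$ with an integer $r\geq0$ and $s\in[0,1)$, and let $\phi\in[\pi/4,3\pi/4]$. A \emph{defect with position $y$ and angle $\phi$} is the choice
\begin{equation}\label{defect}
\theta_r=\chi(\lambda_r^s,\phi)-\chi(\lambda_r,s\phi)\,,\qquad\theta_{r+1}=s\phi\,.
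\end{equation}
The pair $(\theta_r,\theta_{r+1})$ equals $(\phi,0)$ at $s=0$ and tends to $(0,\phi)$ as $s\to1$. Multiplying a row vector by $R(\theta)$ from the right adds $\theta$ to its polar angle. Therefore \eqref{defect} implies
\begin{equation}\label{row}
(1,0)\,\Lambda_{r+1}R(\theta_{r+1})\Lambda_rR(\theta_r)\Lambda_r^{-s}=\kappa\,(\cos\phi,\sin\phi)\,,\qquad\lambda_+^{-3}\leq\kappa\leq\lambda_+^3\,.
\end{equation}

Let $L\geq4$ be a constant, to be fixed in Lemma \ref{mirror}. With $\bp\in\mathcal P_N$ we associate the positions
$$
y_0=0\,,\qquad y_{j+1}=y_j+L/\alpha_j\quad(0\leq j<N)\,,\qquad y_{N+1}=y_N+L\,,
$$
and the angles
$$
\phi_0=\phi_{N+1}=\frac\pi2\,,\qquad\phi_j=\frac\pi2+\frac\pi4\beta_j\quad(1\leq j\leq N)\,.
$$
Let $\theta=\theta(\bp)$ have the defects $(y_j,\phi_j)$, $0\leq j\leq N+1$, and vanish elsewhere. Different defects occupy different cells, and each $\theta_r$ is a continuous function of $\bp$.

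To the defect at $y_j=r+s$ we attach a point and a real change of coordinates,
$$
x_j=(1-s)\tau_r+s\tau_{r+1}\,,\qquad Q_j=\Lambda_r^s\,R(-\omega_r)\,T(x_j,\tau_r;k_0)^{-1}\in SL(2,\R)\,.
$$
Note that $x_0=0$, $Q_0=1$ and $\|Q_j\|\leq C$. In these coordinates the transfer matrix from one defect to the next is
$$
P_j(k)=Q_{j+1}\,T(x_{j+1},x_j;k)\,Q_j^{-1}\,,\qquad0\leq j\leq N\,.
$$

\begin{lemma}\label{mirror}
The matrices $P_j$ are jointly continuous in $\bp$ and $k$. One can choose $L$ and $c_0>0$ such that, for complex $k$ with $|k-k_0|<c_0$,
$$
P_j(k)=\kappa_j(k)\left[\begin{pmatrix}\cos\phi_j&\sin\phi_j\\0&0\end{pmatrix}+\mathcal E_j(k)\right],\qquad\|\mathcal E_j(k)\|\leq\frac1{100}\,,
$$
with scalars $\kappa_j$ satisfying
$$
|\kappa_j(k)|\geq c_0\,\lambda_-^{(y_{j+1}-y_j)/2}\,,\qquad0<\kappa_j(k_0)\leq\lambda_+^{y_{j+1}-y_j+3}\,.
$$
\end{lemma}

\begin{proof}
For $y_j=r+s$ put
$$
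U_j(k)=R(-\omega_r)\,T(x_j,\tau_r;k_0)^{-1}\,T(x_j,\tau_r;k)\,R(\omega_r)\,.
$$
Then $U_j(k_0)=1$, and $P_j=V_{j+1}V_j^{-1}$ with
$$
V_j(k):=Q_jT(x_j,0;k)=\Lambda_r^s\,U_j(k)\,C_{r-1}(k)\cdots C_0(k)\,.
$$
The matrix $U_j$ does not jump when $x_j$ crosses a vertex, because the two factors $D_n^{\pm1}$ cancel. So $V_j$ is continuous as long as $r$ is fixed. As $s\to1$ we have $\theta_r\to0$, and by \eqref{cell}
$$
\Lambda_r^sU_j(k)\to\Lambda_rC_r(k_0)^{-1}C_r(k)=C_r(k)\,.
$$
This agrees with the formula for $V_j$ at $y_j=r+1$. Hence $V_j$ and $P_j$ are continuous.

Write $y_{j+1}=r'+s'$ and factor $P_j=\Pi W$, where
$$
\Pi=\big(\Lambda_{r'}^{s'}U_{j+1}C_{r'-1}\big)\,C_{r'-2}\cdots C_{r+2}\,,\qquad W=C_{r+1}C_rU_j^{-1}\Lambda_r^{-s}\,.
$$
Counting the bracket as one factor, $\Pi$ has $n=r'-r-2$ factors, and
$$
L-3\leq y_{j+1}-y_j-3\leq n\leq y_{j+1}-y_j-1\,.
$$
The sequence $\theta$ vanishes in the cells $r+2,\dots,r'-1$. So by \eqref{cell} and \eqref{local}, each factor equals $\diag(\lambda,\lambda^{-1})+O(|k-k_0|)$ for some $\lambda\geq\lambda_-$.

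Let $0<\eta\leq1$. If $|v|\leq\eta|u|$, such a matrix maps $(u,v)^T\in\C^2$ to a vector $(u',v')^T$ with
$$
|u'|\geq(\lambda_--C|k-k_0|)\,|u|\,,\qquad|v'|\leq(\eta\lambda_-^{-1}+C|k-k_0|)\,|u|\,.
$$
If $|k-k_0|$ is small, depending on $\eta$, this gives $|u'|\geq\lambda_-^{1/2}|u|$ and $|v'|\leq\eta|u'|$. Iterating, and arguing in the same way for the transposed product, we find
$$
|\Pi_{11}|\geq\lambda_-^{n/2}\,,\qquad|\Pi_{21}|\leq\eta|\Pi_{11}|\,,\qquad|\Pi_{12}|\leq\eta|\Pi_{11}|\,.
$$
Since $\det\Pi=1$, also $|\Pi_{22}|\leq(\eta^2+\lambda_-^{-n})|\Pi_{11}|$.

By \eqref{local}, $W$ is bounded and $W(k)=W(k_0)+O(|k-k_0|)$. The first row of $W(k_0)$ is given by \eqref{row}. Thus $P_j$ has the asserted form with $\kappa_j=\kappa\,\Pi_{11}$ and
$$
\|\mathcal E_j(k)\|\leq C\big(\eta+\lambda_-^{3-L}+|k-k_0|\big)\,,
$$
where $C$ is independent of $\eta$ and $L$. Moreover $0<\Pi_{11}(k_0)\leq\lambda_+^{n+1}$. It remains to choose $\eta$ small, $L$ large, and then $c_0$ small.
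\end{proof}

\subsection{Proof of Theorem \ref{universal1d}}

For $|k-k_0|<c_0$ the entry $(P_j)_{12}$ does not vanish, by Lemma \ref{mirror}. For $0\leq j\leq N$ we may therefore define the following functions of $\bp$ and $z=k-k_0$:
$$
a_j=\frac1{(P_j)_{12}}\,,\qquad d_j^+=-\frac{(P_j)_{11}}{(P_j)_{12}}\,,\qquad d_{j+1}^-=-\frac{(P_j)_{22}}{(P_j)_{12}}\,.
$$
Given $\xi_j,\xi_{j+1}\in\C$, there is a unique solution $Y^{(j)}$ on $[x_j,x_{j+1}]$ of the form
$$
Q_jY^{(j)}(x_j)=(\xi_j,\zeta_j^+)^T\,,\qquad Q_{j+1}Y^{(j)}(x_{j+1})=(\xi_{j+1},\zeta_{j+1}^-)^T\,.
$$
Since $\det P_j=1$, the second components are
\begin{equation}\label{dtn}
\zeta_j^+=d_j^+\xi_j+a_j\xi_{j+1}\,,\qquad-\zeta_{j+1}^-=a_j\xi_j+d_{j+1}^-\xi_{j+1}\,.
\end{equation}

\emph{Step 1. Admissibility.} Put $d_j=d_j^++d_j^-$ for $1\leq j\leq N$. We claim that $a_0,\dots,a_{N-1},d_1,\dots,d_N$ form a $c$-admissible family, for a sufficiently small $c$ which is independent of $N$ and $k_0$.

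These functions are continuous, analytic in $z$ and real for real $z$. Since $\sin\phi_j\geq1/\sqrt2$, Lemma \ref{mirror} gives
$$
|a_j|\leq C\lambda_-^{-L/(2\alpha_j)}\,,\qquad|d_j+\cot\phi_j|\leq\tfrac12\,,\qquad a_j(0)\geq\tfrac12\lambda_+^{-L/\alpha_j-3}\,.
$$
As $a_j$ has no zeros, it is positive for real $z$. Also $-\cot\phi_j=\pm1$ when $\beta_j=\pm1$. This proves boundedness and properties (b) and (c) of Definition~\ref{admissible}.

To prove (a), let $\xi\in\C^N$ and put $\xi_0=\xi_{N+1}=0$. By \eqref{dtn}, $(M\xi)_j=\zeta_j^+-\zeta_j^-$. The matrices $Q_j$ preserve the form $[\,\cdot\,]$, so \eqref{green} yields
$$
\im\langle\xi,M\xi\rangle=\sum_{j=0}^N\im\big(\overline{\xi_j}\,\zeta_j^+-\overline{\xi_{j+1}}\,\zeta_{j+1}^-\big)=\im z\sum_{j=0}^N\int_{x_j}^{x_{j+1}}|Y^{(j)}|^2\,.
$$
If $y_j=r+s$, then $[x_j,x_{j+1}]$ contains the cell $(\tau_{r+1},\tau_{r+2}]$. On this cell $|Y^{(j)}|\geq C^{-1}|\xi_j|$, by \eqref{local} and the bound on $Q_j$. This proves (a).

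We let $\delta$ be the number which Proposition \ref{inverse} associates with $c$.

\emph{Step 2. Measures with finite support.} Let $\nu_N$ have mass $w_l>0$ at $k_0+z_l$, where $-\delta<z_1<\dots<z_N<\delta$ and $\sum_lw_l\leq\delta$. Choose $\bp$ according to Proposition \ref{inverse} and put $\theta^{(N)}=\theta(\bp)$.

For $k\in\C^+$ let $m_N(k)$ be the number for which the solution $Y=\Theta+m_N\Phi$ of the tree $\Gamma_{\theta^{(N)}}$ satisfies $(Q_{N+1}Y(x_{N+1}))_1=0$. It is well defined and analytic in $k$, because $[\Phi(x_{N+1})]<0$. Since $[Y(x_{N+1})]=0$, it lies in the Weyl disk $\mathcal D(x_{N+1},k)$. In particular, $m_N$ is a Herglotz function.

If moreover $|k-k_0|<c$, we apply \eqref{dtn} to $Y$. Now $\xi_0=1$, $\xi_{N+1}=0$ and $\zeta_j^+=\zeta_j^-$ for $1\leq j\leq N$. Hence $M(\xi_1,\dots,\xi_N)^T=(-a_0,0,\dots,0)^T$ and
$$
m_N(k)=\zeta_0^+=d_0^+(z)-a_0(z)^2\big(M(z)^{-1}\big)_{11}\,.
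$$
By \eqref{poles}, this differs from $\sum_lw_l/(k_0+z_l-k)$ by a function which is analytic for $|k-k_0|<c$ and real for real $k$. So the measure of $m_N$ coincides with $\nu_N$ on $(k_0-\delta,k_0+\delta)$.

\emph{Step 3. Passage to the limit.} Given $\nu$ as in the theorem, choose measures $\nu_N$ as in Step 2, with exactly $N$ atoms, which converge vaguely to $\nu$ on $(k_0-\delta,k_0+\delta)$. Along a subsequence, $\theta^{(N)}$ converges coordinatewise to a sequence $\theta$ in $[-\pi,\pi]$. Let $\Gamma'=\Gamma_\theta$, so that $\dist(\Gamma,\Gamma')\leq\epsilon$, and let $m$ be the m-function of $\Gamma'$.

Fix $k\in\C^+$ and $r\geq1$. Since $y_{N+1}\geq(N+1)L$ and Weyl disks are nested, for large $N$ the number $m_N(k)$ lies in the Weyl disk of $\Gamma_{\theta^{(N)}}$ at the point $\tau_r$. This disk depends only on $\theta^{(N)}_0,\dots,\theta^{(N)}_{r-1}$, and it does so continuously. Hence every limit point of $m_N(k)$ along our subsequence lies in the disk $\mathcal D(\tau_r,k)$ of $\Gamma'$. Letting $r\to\infty$, we conclude that $m_N(k)\to m(k)$. Therefore the measures of the $m_N$ converge vaguely to $\rho_{\Gamma'}$, and $\rho_{\Gamma'}=\nu$ on $(k_0-\delta,k_0+\delta)$. \qed

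\subsection{Proof of Theorem \ref{sc}}

The sum in the theorem diverges if and only if $\int_0^\infty dx/g(x)=\infty$. Suppose that it does. Since $b_1\cdots b_n\geq2^n$, the $\ell_n$ are unbounded, and the spectrum is purely singular by Theorem~\ref{singular}. Cut-off plane waves on single edges form Weyl sequences, so the spectrum is $[0,\infty)$. The quadratic form shows that $0$ is not an eigenvalue. An eigenfunction of $A_n$ with eigenvalue $k^2>0$ would give a nonzero solution $Y\in L^2(t_n,\infty)$. This is impossible, because $|Y(x)|^2\geq|Y(t_n)|^2g(t_n)/g(x)$ by \eqref{Tbound}.

Now let the sum be finite and $\inf_n\ell_n>0$. Let $\Gamma'$ be obtained by rounding each $\ell_n$ up to a multiple of $\pi/k$. Then $\dist(\Gamma,\Gamma')\to0$ as $k\to\infty$, and the sum remains finite for $\Gamma'$. On $\Gamma'$ we have $R(k\ell_n')=\pm1$, and so $|\Phi(x)|^2=1/g(x)$. Hence $\Phi\in L^2$, and $k^2$ is an eigenvalue of $A_0$. \qed

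\end{document}
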